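\documentclass[a4paper,12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\iy}{\infty}
\newcommand{\bC}{\mathbf{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf An inverse problem for differential pencils with arbitrary

rational dependence on the spectral parameter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study non-self-adjoint ordinary differential equations of any order whose
coefficients are polynomial or rational functions of the spectral parameter, of any degree.
If the characteristic roots are separated and the independent variable is normalized, the Weyl
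matrix determines the equation. In particular, two spectra determine all $N$ coefficients of the
energy-dependent Schr\"odinger equation of degree $N$. We give a reconstruction procedure and
applications to dispersive media and to equations with several fractional time derivatives.

\vspace{1cm}

{\large\bf 1. Introduction}

\bigskip

Let $L$ be the pencil generated by the equation
\begin{equation} \label{eqv}
  y^{(n)} = \sum_{k=0}^{n-2} q_k(x,\la)\, y^{(k)}, \quad 0 < x < T,
\end{equation}
where $n \ge 2$, $0 < T \le \iy$, and the complex-valued coefficients $q_k$ are rational functions
of the spectral parameter $\la$, with poles independent of $x$. The basic example is the
energy-dependent Schr\"odinger equation
\begin{equation} \label{schr}
  -y'' + \bigl(p_0(x) + \la p_1(x) + \dots + \la^{N-1} p_{N-1}(x)\bigr) y = \la^N y,
\end{equation}
the spectral problem of the multicomponent KdV hierarchies \cite{MA80, AF89}. Coefficients with
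finite poles describe waves in dispersive media.

For $N = 1$, equation \eqref{schr} is determined by two spectra, or by its Weyl function, by the
theorems of Borg and Marchenko \cite{Borg46, Mar86}. The case $N = 2$ was treated in
\cite{JJ72, GG81, Yur00}, and by Bondarenko and Freiling \cite{BF14} for matrix coefficients.
For $N \ge 3$, the results known to us require that $p_k = 0$ for all $k > N/2$
(see \cite{JJ82, Nab06}). Higher-order operators are covered by Yurko's method of spectral
mappings \cite{Yur02}, which now allows distribution coefficients \cite{Bond23, Bond25}. First-order
systems with rational dependence on $\la$ and prescribed exponential behavior were studied in
\cite{Zhou95}, and a particular dispersive medium in \cite{BS00}. Given a self-adjoint structure,
the theory of de Branges permits very rough coefficients, as in the quadratic pencils of
\cite{EK16}. To our knowledge, uniqueness for the full equation \eqref{schr} has been open for
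every $N \ge 3$.

The obstacle can be seen for $N = 3$. The solutions of \eqref{schr} then behave like
$$
  \exp\Bigl(\pm i \Bigl(\la^{3/2} x - \frac{\la^{1/2}}{2} \int_0^x p_2(s)\,ds \Bigr)\Bigr),
$$
so an unknown coefficient enters the growing part of the phase. The matrix of spectral mappings,
which connects two pencils with the same data, may therefore grow exponentially in $\la$, and
Liouville's theorem does not apply. A change of $x$ can match only one term of the two phases.
The same difficulty arises when there are several poles, or several unknown characteristic roots.
Our aim is to prove uniqueness in all these situations.

Let us describe the class of pencils. Fix a finite nonempty set
$\mathcal{A} \subset \overline{\mathbb{C}}$ of {\it poles}, and put
$\Omega = \overline{\mathbb{C}} \setminus \mathcal{A}$. To each $a \in \mathcal{A}$ attach positive
integers $d$, $m$ and a real number $\theta$. Near $a$ we use the large parameters $\zeta$ and
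$\rho$ defined by
$$
  \la = a + \zeta^{-d} \quad (\la = \zeta^d \ \text{ if } a = \iy), \qquad \rho = \zeta^m.
$$
The dependence of these and related objects on $a$ is not shown in the notation. We write
$L \in \mathcal{V}$ if the following two conditions hold.

\smallskip

$(V_1)$ We have $q_k = u_k + r_k$, where $u_k$ and $r_k$ are finite sums of products $f(x) g(\la)$,
with $g$ rational and holomorphic in $\Omega$. In $u_k$, each $f$ is locally absolutely continuous,
$f' \in L(0,T)$, and $g = O(\rho^{n-k})$ at every pole. In $r_k$, each $f \in L(0,T)$, and
$g = O(\rho^{n-k-1})$ at every pole.

$(V_2)$ At every pole, the roots $\ka_1(x), \dots, \ka_n(x)$ of the characteristic equation
$$
  \ka^n = \sum_{k=0}^{n-2} u_k^0(x) \ka^k, \qquad
  u_k^0(x) := \lim_{\zeta \to \iy} \rho^{k-n} u_k(x,\la),
$$
can be numbered so that $\inf_x \re \bigl(e^{i\theta}(\ka_{j+1}(x) - \ka_j(x))\bigr) > 0$ for
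$j = \overline{1, n-1}$.

\smallskip

Condition $(V_2)$ excludes turning points. The roots are bounded and continuous, and their sum is
zero. Hence $\inf_x |\ka_n(x)| > 0$. Condition $(V_2)$ remains true if $\theta$ is replaced by a
sufficiently close number $\theta' \in (\theta, \theta + \pi)$. We fix such a $\theta'$, the same for
both pencils when two are compared. A ray from the origin of the $\zeta$-plane is called
{\it direct} if $\arg \rho \in \{\theta, \theta'\}$ on it, and {\it reverse} if
$\arg(-\rho) \in \{\theta, \theta'\}$. Below, ``the rays'' are these $4m$ rays. They cut the plane
into sectors of opening less than $\pi/m$.

For large $|\zeta|$, let $\mu_j(x,\zeta) = \rho(\ka_j(x) + O(\zeta^{-1}))$ be the roots of
$\mu^n = \sum_k u_k(x,\la) \mu^k$. The {\it Weyl solutions} $\Phi_j(x,\la)$, $j = \overline{1,n}$,
are the solutions of \eqref{eqv} such that
$$
  \Phi_j^{(k-1)}(0,\la) = \delta_{kj}, \quad k = \overline{1,j}, \qquad
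  \Phi_j^{(k-1)}(T,\la) = 0, \quad k = \overline{1,n-j}.
$$
If $T = \iy$, we define them only far out on the rays. The conditions at $T$ are then replaced by
$\Phi_j = O(\exp \int_0^x \mu_l\,ds)$ as $x \to \iy$, where $l = j$ on direct rays and
$l = n+1-j$ on reverse rays. As in \cite{Yur02}, the {\it Weyl matrix} is
$$
  M(\la) = [\Phi_j^{(k-1)}(0,\la)]_{k,j = \overline{1,n}}.
$$
It is lower triangular with unit diagonal. For $n = 2$ it reduces to the {\it Weyl function}
$w(\la) = \Phi_1'(0,\la)$.

A change of the variable $x$ can leave $M$ unchanged, so a normalization is needed. We use either
of the following.

\smallskip

(A) At one pole $a_0$, the root $\ka_n(x)$ is known.

(B) At one point $\la_0 \in \Omega$, the functions $q_k(x,\la_0)$ are known.

\smallskip

\noindent Equation \eqref{schr} satisfies (A). Equations of string type, whose coefficients vanish
at $\la = 0$, satisfy (B).

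\medskip

{\bf Inverse Problem 1.} {\it Recover a pencil $L \in \mathcal{V}$, normalized by {\rm (A)} or
{\rm (B)}, from $M(\la)$.}

\medskip

We prove that the solution of this problem is unique. Two ideas are taken from \cite{BF14}. First,
an off-diagonal entry of the matrix of spectral mappings is asymptotic there to $\rho^{-1}$ times
a discrepancy between the two pencils, and this discrepancy must vanish because the entry is
entire. Second, the interval is traversed there in steps, on each of which the discrepancy is
small. In our setting the discrepancy is the exponential of a polynomial, and the two ideas have
to be used together. If the polynomial is small but not zero, we rescale $\zeta$ so that it has
size one. The limit of the off-diagonal entry would then have a pole at the origin, which is
impossible. Thus the phases of the two pencils can never begin to separate.

Working on finitely many rays by means of the Phragm\'en--Lindel\"of theorem follows
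Bennewitz \cite{Ben01}. Our description of the phases in Section 4 is related to an observation of
Ma\~nas, Mart\'inez Alonso and Medina \cite{MMM97}: energy-dependent Schr\"odinger equations arise
when the KdV times are restricted to a lower Birkhoff stratum.

Section 2 contains the asymptotic formulas, and Section 3 the uniqueness theorem. In Section 4
we recover $L$ from a family of linear problems. Section 5 deals with second-order equations.
There we obtain a local uniqueness theorem, a two-spectra theorem for \eqref{schr}, and the
applications. The Birkhoff-type solutions are constructed in the Appendix.

\bigskip

{\large\bf 2. Preliminaries}

\bigskip

Here we find the asymptotics of the Weyl matrix and associate with it a family of linear problems.

We identify a solution $y$ of \eqref{eqv} with the column $(y, y', \dots, y^{(n-1)})^{\top}$. Let
$\bC(x,\la)$ be the fundamental matrix with $\bC(0,\la) = I$, and let $C(x,\la)$ be its first row.
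The matrix $\bC$ is holomorphic in $\la \in \Omega$, and $\det \bC = 1$. Put
$$
  D = \diag(1, \rho, \dots, \rho^{n-1}), \qquad V(x) = [\ka_j^{k-1}(x)]_{k,j = \overline{1,n}}.
$$
Throughout, $0 < b < T$, and $c$ denotes various positive constants. Gronwall's lemma, applied to
$D^{-1} \bC D$, shows that at every pole
\begin{equation} \label{growth}
  \| \bC(x,\la)^{\pm 1} \| \le c \exp(c|\rho|), \quad x \in [0,b].
\end{equation}

\begin{thm} \label{thm:FSS}
On each ray, for large $|\zeta|$, equation \eqref{eqv} has a fundamental matrix of the form
\begin{equation} \label{asymptY}
  Y(x,\zeta) = D\,(V(x) + o(1))\,E(x,\zeta), \quad |\zeta| \to \iy,
\end{equation}
uniformly in $x \in [0,T)$. Here $E = \diag(E_1, \dots, E_n)$,
$E_j = \exp \int_0^x (\mu_j + b_j)\,ds$, and the functions $b_j \in L(0,T)$ do not depend on
$\zeta$.
\end{thm}

This is a version of the classical theorems of Birkhoff, Tamarkin and Levinson (see \cite{CL55}).
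A proof under our assumptions is given in the Appendix.

\begin{lem} \label{lem:M}
On each ray, the Weyl solutions exist and are unique for large $|\zeta|$, and the limit
$M_0 = \lim D^{-1} M D$ exists. On a direct ray,
\begin{equation} \label{roots}
  (M_0)_{j+1,j} = \ka_1(0) + \dots + \ka_j(0), \quad j = \overline{1,n-1}.
\end{equation}
\end{lem}

\begin{proof}
Consider a direct ray. On a reverse ray one numbers the roots in the opposite order. Let $W_j$ be
the space of solutions satisfying the conditions imposed on $\Phi_j$ at the right end, and let
$Y_j$ be the columns of $Y$. If $T = \iy$, then $Y_1, \dots, Y_j$ form a basis of $W_j$, by
\eqref{asymptY} and $(V_2)$.

If $T < \iy$, we replace $Y_j$ by $Y_j + \sum_{i > j} c_{ij} Y_i \in W_j$. The linear system for
the numbers $c_{ij} E_i(T)/E_j(T)$ has a bounded right-hand side, and its matrix tends to the
Vandermonde matrix of $\ka_{j+1}(T), \dots, \ka_n(T)$. So these numbers exist and are bounded, and
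$$
  c_{ij} E_i(x)/E_j(x) = O\bigl(\exp(-c|\rho|(T-b))\bigr), \quad x \in [0,b].
$$
Thus in both cases we may assume that $Y_1, \dots, Y_j$ form a basis of $W_j$ for every $j$, and
that \eqref{asymptY} holds uniformly on $[0,b]$.

The leading principal minors of $V(0)$ are nonzero. Hence we have Gauss factorizations
$$
  V(0) = M_0 U_0, \qquad D^{-1} Y(0,\zeta) = M_\zeta U_\zeta, \qquad
  M_\zeta \to M_0, \quad U_\zeta \to U_0,
$$
with $M_0$, $M_\zeta$ lower triangular with unit diagonal and $U_0$, $U_\zeta$ upper triangular.
The Weyl solutions are the columns of $Y (D U_\zeta)^{-1}$, and they are unique because the
factorization is. Therefore $D^{-1} M D = M_\zeta \to M_0$.

The $j$-th column of $M_0$ is a combination of the first $j$ columns of $V(0)$. It is therefore
annihilated by the row of coefficients of the polynomial $\prod_{i \le j} (\ka - \ka_i(0))$.
This gives \eqref{roots}.
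\end{proof}

For $T < \iy$, Lemma~\ref{lem:M} and Cramer's rule show that $M$ is meromorphic in $\Omega$. Since
the roots sum to zero, \eqref{roots} determines $V(0)$. So the matrix
\begin{equation} \label{defH}
  H(\zeta) := M(\la)\, D\, M_0^{-1} V(0),
\end{equation}
defined on the rays, is determined by $M$. Note that $D^{-1} H \to V(0)$.

The roots $\ka_j$ are simple and uniformly separated. Hence $\mu_j/\rho$ is holomorphic and bounded
in a neighborhood of $\zeta = \iy$ which does not depend on $x$. Let $\tau_j(x,\zeta)$ be the sum of
the terms with positive powers of $\zeta$ in the Laurent series of $\int_0^x \mu_j\,ds$. Then
$$
  \tau_j(x,\zeta) = \zeta^m \int_0^x \ka_j(s)\,ds + \dots, \qquad \sum_{j=1}^n \tau_j = 0.
$$
Let $\mathcal{T}$ be the finite-dimensional space whose element $t$ assigns to each pole a diagonal
matrix $\diag(t_1(\zeta), \dots, t_n(\zeta))$ of trace zero, where the $t_j$ are polynomials of
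degree at most $m$ and $t_j(0) = 0$. The polynomials $\tau_j$ define a continuous curve
$\tau(x) \in \mathcal{T}$ with $\tau(0) = 0$. We call it the {\it phase curve} of $L$.

\begin{lem} \label{lem:B}
Put $B(x,\zeta) := D^{-1} \bC(x,\la) H(\zeta) e^{-\tau(x,\zeta)}$. On each ray,
$$
  B(x,\zeta) \to V(x) e^{\beta(x)}, \quad |\zeta| \to \iy,
$$
uniformly on $[0,b]$, where $\beta(x)$ is a continuous diagonal matrix.
\end{lem}

\begin{proof}
Renumbering the roots permutes the columns of $B$ and $V$ in the same way, so it suffices to
consider a direct ray. In the notation of the previous proof, $H = D M_\zeta U_0 = Y(0,\zeta) U$,
where $U = U_\zeta^{-1} U_0$ is upper triangular and tends to $I$. The ratios $E_i/E_j$ are bounded
for $i < j$, so $E U E^{-1} = I + o(1)$. Consequently,
$$
  D^{-1} \bC H = D^{-1} Y U = (V + o(1))\, E.
$$
Finally, $E_j = \exp(\tau_j + \beta_j + O(\zeta^{-1}))$ on $[0,b]$, where $\beta_j$ is the constant
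term of the Laurent series of $\int_0^x (\mu_j + b_j)\,ds$.
\end{proof}

In case (A), let $\la_0$ be any point of $\Omega$. Choose $r$ so large that the neighborhoods
$|\zeta| \ge r$ of different poles are disjoint and do not contain $\la_0$, and that $D^{-1} M D$ is
defined and bounded on the parts of the rays lying in them. Denote the union of these parts by
$\Gamma$. Let $\Omega_0$ be the compact set obtained by removing the neighborhoods $|\zeta| > r$
from $\Omega$. By Lemma~\ref{lem:B}, the matrices $B^{\pm 1}$ are bounded on $[0,b] \times \Gamma$.

\medskip

{\bf Problem $R(t)$}, $t \in \mathcal{T}$. {\it Find a row $\psi(\la)$ of length $n$, holomorphic
in $\Omega$ and of growth $O(\exp(c|\rho|))$ at every pole, such that $\psi H e^{-t}$ is bounded on
$\Gamma$.}

\medskip

This linear problem depends only on $M$ and $t$. We call its solution a {\it $K$-solution} if
\begin{equation} \label{Ksol}
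  \| \psi H e^{-t} \| \le K \ \text{ on } \Gamma, \qquad
  \| \psi \| \le K \ \text{ on } \Omega_0, \qquad \| \psi(\la_0) \| \ge 1/K.
\end{equation}

\begin{lem} \label{lem:C}
There exists $K$ such that, for every $x \in [0,b]$, the row $C(x,\cdot)$ is a $K$-solution of
$R(\tau(x))$.
\end{lem}

\begin{proof}
The growth condition is \eqref{growth}, and $C H e^{-\tau}$ is the first row of $B$. The other two
bounds hold because $C$ is continuous and nonzero on the compact set $[0,b] \times \Omega_0$.
\end{proof}

\bigskip

{\large\bf 3. Uniqueness theorem}

\bigskip

We now compare $L$ with a second pencil $\tilde L \in \mathcal{V}$ of order $n$ on an interval
$(0,\tilde T)$. Its objects are marked by a tilde. The matrix of spectral mappings is
$$
  \mathcal{P}(x,\la) = \tilde{\bC}(x,\la)\, \bC(x,\la)^{-1}.
$$
Only its first row will be needed. If $M = \tilde M$, then $\tilde C(x,\cdot)$ solves the problem
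$R(\tilde\tau(x))$ of the pencil $L$. It is useful to allow any solution in its place.

So let $x \in [0,b]$, let $\psi$ be a $K$-solution of $R(t)$, and put
$$
  F(\la) = (F_1, \dots, F_n) := \psi(\la)\, \bC(x,\la)^{-1}, \qquad \Delta := t - \tau(x).
$$
The row $F$ is holomorphic in $\Omega$. By the definition of $B$,
\begin{equation} \label{main}
  F D B\, e^{-\Delta} = \psi H e^{-t} \quad \text{on } \Gamma.
\end{equation}
Write $\Delta_j(\zeta) = \sum_{l=1}^m \Delta_{jl} \zeta^l$. We measure the size of $\Delta$ by
\begin{equation} \label{eta}
  \eta := \max |\Delta_{jl}|^{m/l},
\end{equation}
where the maximum is taken over all $j$, $l$ and all poles.

\begin{lem} \label{lem:F}
At every pole,
\begin{equation} \label{estF}
  |F_k| \le c\, |\rho|^{1-k} \exp(c \eta |\rho|), \quad |\zeta| \ge r, \quad k = \overline{1,n},
\end{equation}
where $c$ may depend on $b$ and $K$, but not on $x$, $t$ or $\psi$.
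\end{lem}

\begin{proof}
By \eqref{eta}, $|\Delta_{jl} \zeta^l| \le (\eta|\rho|)^{l/m} \le 1 + \eta|\rho|$. Hence
\eqref{Ksol} and \eqref{main} give $\| FD \| \le c \exp(m \eta |\rho|)$ on $\Gamma$. Also
$\| FD \| \le c$ on the circle $|\zeta| = r$.

Consider the part of the region $|\zeta| \ge r$ between two adjacent rays. In the variable $\rho$
it is a truncated sector of opening $2\omega < \pi$, with bisector $\arg \rho = \phi$, say. The
function
$$
  F D \exp\Bigl(-\frac{m \eta}{\cos \omega}\, e^{-i\phi} \rho\Bigr)
$$
is bounded by $c$ on the boundary. By \eqref{growth}, it is of exponential type in $\rho$ inside.
By the Phragm\'en--Lindel\"of theorem, it is bounded by the same $c$ inside. This proves
\eqref{estF}.
\end{proof}

Let us say that the pair $(t,\psi)$ is {\it normalized at $x$} if:

in case (A), the coefficient of $\zeta^m$ in $t_n$ at the pole $a_0$ equals $\int_0^x \ka_n(s)\,ds$;

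in case (B), the row $\psi(\la_0)$ is a multiple of $C(x,\la_0)$.

\noindent In either case the condition involves only known quantities. The next lemma is the
central step of the paper.

\begin{lem} \label{lem:rigid}
For all $b$ and $K$ there exists $\varepsilon > 0$ with the following property. Let $x \in [0,b]$,
let $\psi$ be a $K$-solution of $R(t)$, and let $(t,\psi)$ be normalized at $x$. If
$\| t - \tau(x) \| < \varepsilon$, then $t = \tau(x)$, and $\psi$ is a constant multiple of
$C(x,\cdot)$.
\end{lem}

\begin{proof}
1. Suppose first that $t = \tau(x)$, that is, $\eta = 0$. By \eqref{estF}, all $F_k$ are bounded
in $\Omega$, and those with $k \ge 2$ tend to zero at the poles. By Liouville's theorem, $F_1$ is
constant and $F_k = 0$ for $k \ge 2$. Thus $\psi = F_1 C(x,\cdot)$.

It remains to rule out a sequence of triples $(x,t,\psi)$, with $\psi$ a $K$-solution of $R(t)$ and
$(t,\psi)$ normalized at $x \in [0,b]$, along which $\eta > 0$ and $\eta \to 0$. Suppose such a
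sequence exists. We omit its index and pass to subsequences without further comment. In
particular, $x \to x_*$.

2. Put $G_k := \eta^{1-k} F_k$. By \eqref{estF}, $|G_k| \le c$ on the circle $|\rho| = 1/\eta$
around each pole. By the maximum principle,
\begin{equation} \label{estG}
  |G_k| \le c \quad \text{on the compact part of $\Omega$ bounded by these circles.}
\end{equation}
These parts exhaust $\Omega$. By the theorems of Montel and Liouville, $G_k$ converges to a
constant $\gamma_k$, locally uniformly in $\Omega$.

By \eqref{Ksol}, $\| F(\la_0) \|$ is bounded away from zero, while $F_k(\la_0) = O(\eta)$ for
$k \ge 2$. Hence $\gamma_1 \ne 0$. Put $\gamma := \gamma_2/\gamma_1$.

3. Fix a pole and substitute $\zeta = \eta^{-1/m} \xi$, so that $\eta \rho = \xi^m$. As functions
of $\xi$, the $G_k$ are holomorphic for $|\xi| \ge r \eta^{1/m}$. There they satisfy
$|G_k| \le c \exp(c|\xi|^m)$, by \eqref{estG} for $|\xi| \le 1$ and by \eqref{estF} for
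$|\xi| \ge 1$. So they converge to functions $g_k(\xi)$ with the same bound, locally uniformly for
$\xi \ne 0$. The singularity at $\xi = 0$ is removable, and the $g_k$ are entire.

The mean value of $G_k$ over a circle $|\zeta| = \mathrm{const} \ge r$ does not depend on the
radius. Comparing the circles $|\zeta| = r$ and $|\xi| = 1$, we get
\begin{equation} \label{g0}
  g_k(0) = \gamma_k.
\end{equation}

By \eqref{eta}, the coefficients of the polynomials $\Delta_j(\eta^{-1/m}\xi)$ have modulus at most
one. So these polynomials converge to polynomials $\delta_j(\xi)$, and
\begin{equation} \label{delta}
  \deg \delta_j \le m, \qquad \delta_j(0) = 0, \qquad \sum_{j=1}^n \delta_j = 0.
\end{equation}
The maximum in \eqref{eta} is attained. Therefore, at one pole at least, some $\delta_j$ has a
coefficient of modulus one.

4. The $k$-th entry of the row $FD$ equals $G_k \xi^{m(k-1)}$. Fix $\xi \ne 0$ on one of the rays.
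Then $\zeta \to \iy$ along that ray, and by Lemma~\ref{lem:B} we may pass to the limit in the
left-hand side of \eqref{main}. The right-hand side is bounded by $K$. We conclude that the entire
functions
$$
  e^{-\delta_j(\xi)} \sum_{k=1}^n g_k(\xi)\, (\ka_j \xi^m)^{k-1}, \qquad \ka_j := \ka_j(x_*),
$$
are bounded on the rays. Their order is at most $m$, and the angles between the rays are less than
$\pi/m$. By the theorems of Phragm\'en--Lindel\"of and Liouville, these functions are constant. By
\eqref{g0}, each of them equals $\gamma_1$. Expanding at the origin and using \eqref{g0} again, we
find
$$
  \gamma_1 e^{\delta_j(\xi)} = g_1(\xi) + \gamma_2 \ka_j \xi^m + O(\xi^{m+1}), \quad \xi \to 0.
$$
Divide this by the same relation with the index $i$, and take logarithms:
$$
  \delta_j(\xi) - \delta_i(\xi) = \gamma (\ka_j - \ka_i) \xi^m + O(\xi^{m+1}).
$$
The remainder vanishes, because the left-hand side has degree at most $m$. Sum over $i$ and use
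\eqref{delta} and $\sum_i \ka_i = 0$. This gives
\begin{equation} \label{shift}
  \delta_j(\xi) = \gamma \ka_j \xi^m, \quad j = \overline{1,n},
\end{equation}
at every pole, with one and the same number $\gamma$.

5. In case (A), we have $\Delta_{nm} = 0$ at $a_0$. Since $\ka_n \ne 0$, relation \eqref{shift}
yields $\gamma = 0$. In case (B), we have $F_2(\la_0) = 0$, so $\gamma_2 = 0$, and again
$\gamma = 0$. Hence all $\delta_j$ vanish at all poles. This contradicts the last assertion of
step 3.
\end{proof}

We can now prove the main result.

\begin{thm} \label{thm:uniq}
Let $L, \tilde L \in \mathcal{V}$, and let $M = \tilde M$ on the rays for large $|\zeta|$.

$(i_1)$ Suppose that, on the common interval, either $\ka_n = \tilde\ka_n$ at one pole, or
$q_k(\cdot,\la_0) = \tilde q_k(\cdot,\la_0)$ for one $\la_0 \in \Omega$ and all $k$. Then
$T = \tilde T$, and $q_k(x,\la) = \tilde q_k(x,\la)$ for all $k$, all $\la$ and almost all $x$.

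$(i_2)$ Suppose instead that $\ka_n$ and $\tilde\ka_n$ are positive at one pole. Then $L$ and
$\tilde L$ differ by a Liouville transformation:
\begin{equation} \label{liouv}
  \tilde C(\sigma(x),\la) = h(x)\, C(x,\la),
\end{equation}
where $\sigma$ is an increasing $C^1$-diffeomorphism of $[0,T)$ onto $[0,\tilde T)$, the function
$h$ has no zeros, and neither depends on $\la$.
\end{thm}

\begin{proof}
In $(i_1)$ put $\sigma(x) = x$. In $(i_2)$ define $\sigma$ by
$\int_0^{\sigma(x)} \tilde\ka_n\,ds = \int_0^x \ka_n\,ds$, as far as this is possible, and take the
given pole as $a_0$. Let $b < T$ be such that $\sigma(b) < \tilde T$.

We have $H = \tilde H$. By Lemma~\ref{lem:C} for $\tilde L$, the row $\psi = \tilde C(\sigma(x),\cdot)$
is a $K$-solution of $R(t)$ with $t = \tilde\tau(\sigma(x))$, and $K$ does not depend on
$x \in [0,b]$. By our assumptions, the pair $(t,\psi)$ is normalized at $x$. The set
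$$
  \{ x \in [0,b] \colon \tilde\tau(\sigma(x)) = \tau(x) \}
$$
contains $0$ and is closed. By Lemma~\ref{lem:rigid} and the continuity of the phase curves, it is
also open in $[0,b]$. So it is all of $[0,b]$, and Lemma~\ref{lem:rigid} gives \eqref{liouv} there.

Suppose that $\sigma$ does not map $[0,T)$ onto $[0,\tilde T)$. Exchanging the pencils if
necessary, we have $T < \iy$ and $\sigma(T) < \tilde T$. Since $C(T,\la_0) \ne 0$, relation
\eqref{liouv} extends to $x = T$ by continuity. Multiplying it by the first column of $M$, we get
$\tilde\Phi_1(\sigma(T),\la) = 0$. But on a direct ray $H$ and $M$ have the same first column, so
$\tilde\Phi_1 = \tilde B_{11} e^{\tilde\tau_1}$. By Lemma~\ref{lem:B}, this does not vanish at
$\sigma(T)$ for large $|\zeta|$. The contradiction proves $(i_2)$, and shows that $T = \tilde T$ in
$(i_1)$.

In $(i_1)$ we now have $\tilde C = hC$. Locally $h$ is a quotient of two solutions with a nonzero
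denominator, so it is as smooth as they are. Both Wronskians equal one, hence $h^n = 1$. Since
$h(0) = 1$, we get $h = 1$ and $\bC = \tilde{\bC}$. The coefficients $q_k$ are entries of the last
row of $\bC' \bC^{-1}$, so they coincide.
\end{proof}

{\it Remark.} The normalization in $(i_1)$ cannot be omitted. Let $n = 2$, and let $\sigma$ be a
smooth diffeomorphism of $(0,T)$ which is the identity outside a compact set. The substitution
$\tilde y = (\sigma')^{-1/2}\, y \circ \sigma$ preserves the class $\mathcal{V}$ and the Weyl
function, and it replaces $q_0$ by
$(\sigma')^2 q_0(\sigma,\la) + (\sigma')^{1/2} ((\sigma')^{-1/2})''$.

\bigskip

{\large\bf 4. Reconstruction of the pencil}

\bigskip

Lemma~\ref{lem:rigid} also shows how to find the phase curve from $M$, without a model pencil.
For $b < T$ and $K > 0$, let $\Sigma_K$ be the set of points $(x,t) \in [0,b] \times \mathcal{T}$
for which $R(t)$ has a $K$-solution $\psi$ such that $(t,\psi)$ is normalized at $x$. This set is
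defined in terms of the data of Inverse Problem 1.

\begin{thm} \label{thm:curve}
If $(0,0) \in \Sigma_K$, then the connected component of $\Sigma_K$ containing $(0,0)$ lies in the
graph of $\tau$. For all sufficiently large $K$, it is the whole graph of $\tau$ over $[0,b]$. The
solutions of $R(\tau(x))$ are exactly the constant multiples of $C(x,\cdot)$.
\end{thm}

\begin{proof}
The intersection of the graph with $\Sigma_K$ is closed in $\Sigma_K$. By Lemma~\ref{lem:rigid}, it
is also open in $\Sigma_K$. This gives the first assertion. The graph is connected, and by
Lemma~\ref{lem:C} it lies in $\Sigma_K$ for large $K$. This gives the second. The third follows
from Lemma~\ref{lem:C} and step 1 of the proof of Lemma~\ref{lem:rigid}, since neither that step
nor Lemma~\ref{lem:F} uses the lower bound in \eqref{Ksol}.
\end{proof}

{\bf Algorithm 1.} The matrix $M$ and the normalization (A) or (B) are given.
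\begin{enumerate}
\item Find $M_0$ on each ray, $V(0)$ from \eqref{roots}, and $H$ from \eqref{defH}.
\item Increase $K$ until the component of $(0,0)$ in $\Sigma_K$ reaches $x = b$. This component is
then the graph of $\tau$.
\item For each $x \in [0,b]$, take a nonzero solution $\psi(x,\cdot)$ of $R(\tau(x))$.
\item Locally in $x$, choose $k$ with $\psi_k(x,\la_0) \ne 0$ and form the row
$$
  \psi(x,\la)/\psi_k(x,\la_0) = C(x,\la)/C_k(x,\la_0).
$$
Its Wronskian is $C_k(x,\la_0)^{-n}$. This gives $C(x,\la)$ up to a root of unity, which is fixed by
continuity and the condition $C(0,\la) = (1,0,\dots,0)$.
\item Read off the coefficients $q_k$ on $[0,b]$ from the last row of $\bC' \bC^{-1}$.
\end{enumerate}

The procedure assumes exact data. We do not claim stability, and we do not characterize the
matrices which occur as Weyl matrices.

\bigskip

{\large\bf 5. Equations of the second order}

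\bigskip

In this section $n = 2$. Then $\ka_1 = -\ka_2$ and $\tau_1 = -\tau_2$. By Lemma~\ref{lem:M} and its
proof,
\begin{equation} \label{asymptw}
  w/\rho \to \ka_1(0) \ \text{ on direct rays}, \qquad
  w/\rho \to -\ka_1(0) \ \text{ on reverse rays}.
\end{equation}
For $T < \iy$, let $\chi$ be the solution with $\chi(T) = 0$, $\chi'(T) = 1$, so that
$w = \chi'(0)/\chi(0)$. We begin with an analogue of the local Borg--Marchenko theorem of
Simon \cite{Sim99}.

\begin{thm} \label{thm:local}
Let $L, \tilde L \in \mathcal{V}$ have the same normalization, as in
Theorem~\ref{thm:uniq}~$(i_1)$, and let $b < \min(T,\tilde T)$. If
$w - \tilde w = O(\exp(-2|\re \tau_1(b,\zeta)|))$ on all the rays, then $q_0 = \tilde q_0$ almost
everywhere on $(0,b)$.
\end{thm}

\begin{proof}
By \eqref{asymptw}, the two pencils have the same $V(0)$ and $M_0$. Hence \eqref{defH} gives
$$
  C (\tilde H - H) = (\tilde w - w)\, C_2 \cdot (1,1).
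$$
Since $\bC = D B e^{\tau} H^{-1}$, we have $C_2(x,\la) = O(\exp |\re \tau_1(x,\zeta)|)$ on $\Gamma$.
By $(V_2)$, $|\re \tau_1(x,\zeta)|$ increases with $x$ when $\zeta \in \Gamma$ is large. So
$C (\tilde H - H) e^{-\tau}$ is bounded on $[0,b] \times \Gamma$. By Lemma~\ref{lem:C}, $C(x,\cdot)$
is therefore a $K$-solution of the problem $\tilde R(\tau(x))$ of the pencil $\tilde L$, with $K$
independent of $x \in [0,b]$. Now repeat the proof of Theorem~\ref{thm:uniq} on $[0,b]$, with the
roles of the pencils exchanged.
\end{proof}

The next theorem extends the theorems of Borg and Marchenko to every degree $N$.

\begin{thm} \label{thm:borg}
In \eqref{schr}, let the $p_k$ be complex-valued. Suppose that $p_k \in L(0,T)$ for $k \le N/2$, and
that $p_k$ is locally absolutely continuous with $p_k' \in L(0,T)$ for $k > N/2$. Then the Weyl
function determines $T$ and $p_0, \dots, p_{N-1}$. For $T < \iy$, they are also determined by the
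spectra of the two problems
$$
  y(0) = y(T) = 0 \qquad \text{and} \qquad y'(0) = y(T) = 0,
$$
counted with algebraic multiplicities.
\end{thm}

\begin{proof}
Take $\mathcal{A} = \{\iy\}$, $d = 2$, $m = N$, $\theta = \pi/2$. Then $\rho^2 = \la^N$, and
$\la^k = O(\rho)$ for $k \le N/2$. So $(V_1)$ and $(V_2)$ hold, with $\ka_1 = i$, $\ka_2 = -i$. The
first assertion follows from Theorem~\ref{thm:uniq}.

The two spectra are the zeros of $\chi(0,\la)$ and $\chi'(0,\la)$, which are entire functions of
finite order. If two pencils have the same spectra, Hadamard's theorem gives
$w/\tilde w = e^{g(\la)}$ with a polynomial $g$. By \eqref{asymptw}, $e^g \to 1$ along a ray. Hence
$g$ has a finite limit along this ray and is constant. Thus $w = \tilde w$.
\end{proof}

Next, consider a dispersive slab $0 < x < T < \iy$, with vacuum on the left and a perfect conductor
on the right. At normal incidence and frequency $\omega$, the electric field satisfies
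\begin{equation} \label{slab}
  y'' = \la^2 \epsilon(x,\la)\, y, \qquad
  \epsilon(x,\la) = e_0(x) + \frac{e_1(x)}{\la} + \sum_{j=1}^J \frac{c_j f_j(x)}{\la - a_j},
  \qquad \la = i\omega.
\end{equation}
We assume that $e_0$ and the $f_j$ are positive and absolutely continuous on $[0,T]$, and that
$e_1 \in L(0,T)$. The $c_j$ and $a_j$ are nonzero complex numbers, and the $a_j$ are distinct. This
allows any finite number of Debye, Drude and Lorentz terms with simple poles. For $x < 0$ the field
is $e^{-\la x} + \mathcal{R}(\la) e^{\la x}$, where $\mathcal{R}$ is the reflection coefficient.

\begin{thm} \label{thm:slab}
The values of $\mathcal{R}(i\omega)$ on any interval of frequencies determine the thickness $T$,
the poles $a_j$ and the whole permittivity $\epsilon(x,\la)$ in \eqref{slab}.
\end{thm}

\begin{proof}
Take $\mathcal{A} = \{\iy, a_1, \dots, a_J\}$, with $d = m = 1$ at $\iy$ and $d = 2$, $m = 1$ at
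$a_j$. The squares of the characteristic roots are $e_0(x)$ and $a_j^2 c_j f_j(x)$, respectively.
Their arguments do not depend on $x$. So, at each pole, $(V_2)$ holds for all but two values of
$\theta$ modulo $2\pi$.

We have $w = \la(\mathcal{R} - 1)/(\mathcal{R} + 1)$. If two slabs have the same data, then
$w = \tilde w$ outside $\mathcal{A} \cup \tilde{\mathcal{A}}$, by analytic continuation. The two
limits in \eqref{asymptw} are different, so $w$ is not meromorphic at any point of $\mathcal{A}$.
The same is true of $\tilde w$ and $\tilde{\mathcal{A}}$. Hence $\mathcal{A} = \tilde{\mathcal{A}}$,
and we can choose the numbers $\theta$ to suit both slabs. Now apply Theorem~\ref{thm:uniq} with
$\la_0 = 0$.
\end{proof}

Finally, we allow non-integer powers of the parameter. For zero initial data, the Laplace transform
in time turns the equation $\sum_j p_j(x)\, \partial_t^{\alpha_j} u = u_{xx}$ into
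\begin{equation} \label{frac}
  y'' = \sum_{j=1}^J s^{\alpha_j} p_j(x)\, y, \quad 0 < x < T < \iy.
\end{equation}
This includes multi-term fractional diffusion and waves with power-law attenuation. In space
dimension at least two, such coefficients were recovered from the Dirichlet-to-Neumann map in
\cite{LIY16}. Here the data consist of the single function $w(s)$.

\begin{thm} \label{thm:frac}
In \eqref{frac}, let $0 < \alpha_1 < \dots < \alpha_J$ be real numbers. Let the $p_j$ be absolutely
continuous on $[0,T]$ and not identically zero, and let $p_J > 0$ on $[0,T]$. Then the values of
$w(s)$ on any interval of the positive axis determine $T$, $J$, all $\alpha_j$ and all $p_j$.
\end{thm}

\begin{proof}
Consider two such equations with the same data. By inserting zero coefficients, write both with
one increasing list of exponents $\alpha = (\alpha_1, \dots, \alpha_J)$. Replace $s^{\alpha_j}$ by
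independent variables $z_j$, and put
$$
  Z(z) := \chi'(0,z) \tilde\chi(0,z) - \chi(0,z) \tilde\chi'(0,z) = \sum_{\nu} Z_\nu z^\nu,
  \quad z \in \mathbb{C}^J.
$$
This function is entire. By analyticity, $Z(s^{\alpha_1}, \dots, s^{\alpha_J}) = 0$ for all $s > 0$.
Only finitely many multi-indices $\nu$ have $\nu \cdot \alpha$ below a given bound. So, letting
$s \to 0$, we find successively that
\begin{equation} \label{groups}
  \sum_{\nu \colon \nu \cdot \alpha = \ell} Z_\nu = 0 \quad \text{for every real } \ell.
\end{equation}

Consider the vectors in $\mathbb{R}^J$ which satisfy all the homogeneous integer linear relations
satisfied by $\alpha$. They form a subspace in which rational points are dense. Take a rational
point of it close to $\alpha$ and clear the denominators. We obtain a vector
$\mathbf{k} = (k_1, \dots, k_J)$ of integers $0 < k_1 < \dots < k_J$ such that
$\nu \cdot \mathbf{k}$ is constant in each sum \eqref{groups}. Therefore
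$Z(\la^{k_1}, \dots, \la^{k_J}) \equiv 0$. In other words, the polynomial pencils with
$q_0 = \sum_j \la^{k_j} p_j$ and $\tilde q_0 = \sum_j \la^{k_j} \tilde p_j$ have the same Weyl
function.

Each of them has a positive leading coefficient. So each satisfies $(V_1)$ and $(V_2)$ with
$\mathcal{A} = \{\iy\}$, $d = 2$, $\theta = 0$ and $m$ equal to its degree. By \eqref{asymptw} on
the positive axis, the two degrees agree. Theorem~\ref{thm:uniq} with $\la_0 = 0$ now gives
$T = \tilde T$ and $p_j = \tilde p_j$ for all $j$.
\end{proof}

\bigskip

{\large\bf Appendix}

\medskip

In {\it Step 1} we diagonalize the leading part of the equation. In {\it Step 2} we solve the
resulting integral equations. It suffices to treat a direct ray.

\begin{proof}[Proof of Theorem~\ref{thm:FSS}]
{\bf Step 1.} Put $V_\zeta(x) = [(\mu_j/\rho)^{k-1}]_{k,j = \overline{1,n}}$. Then $V_\zeta \to V$
uniformly in $x$, and $V_\zeta^{-1}$ is bounded, by $(V_2)$. The numbers $\mu_j/\rho$ are uniformly
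separated roots of a polynomial with the coefficients $\rho^{k-n} u_k$. By $(V_1)$ and implicit
differentiation, $V_\zeta'$ is dominated by an integrable function of $x$ and converges almost
everywhere as $\zeta \to \iy$.

The substitution $(y, \dots, y^{(n-1)})^{\top} = D V_\zeta v$ turns \eqref{eqv} into
$$
  v' = \bigl(\diag(\mu_1, \dots, \mu_n) + A\bigr) v, \qquad
  A = V_\zeta^{-1} (S V_\zeta - V_\zeta').
$$
Here the only nonzero entries of $S$ are $S_{n,k+1} = \rho^{k+1-n} r_k$, $k = \overline{0,n-2}$. By
$(V_1)$, the matrix $A(\cdot,\zeta)$ is dominated by an integrable function and converges in
$L(0,T)$ to a matrix $A^0$. Put $b_j := A^0_{jj}$ and $Q := A - \diag(b_1, \dots, b_n)$. Then
$\| Q(x,\zeta) \| \le f(x)$ for some $f \in L(0,T)$, and the diagonal entries of $Q$ tend to zero in
$L(0,T)$.

{\bf Step 2.} Fix $j$. We look for a solution $v = E_j z$, where the column $z$ satisfies
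$$
  z_i(x) = \delta_{ij} + \int_{x_i}^x \frac{E_i(x) E_j(s)}{E_i(s) E_j(x)}\, (Qz)_i(s)\,ds, \qquad
  x_i = \begin{cases} 0, & i \le j, \\ T, & i > j. \end{cases}
$$
Write this system as $z = \mathbf{e}_j + \mathcal{K} z$ in the space of bounded continuous columns,
where $\mathbf{e}_j$ is the $j$-th unit vector. For $i \ne j$, the quotient under the integral is
$O(\exp(-c|\rho||x-s|))$, by $(V_2)$. By the absolute continuity of the integral,
$$
  \sup_x \int_0^T \exp(-c|\rho||x-s|)\, f(s)\,ds \to 0, \quad |\rho| \to \iy.
$$
Therefore, in the supremum norm,
$$
  \| (\mathcal{K} z)_i \| \le o(1) \| z \|, \quad i \ne j, \qquad
  \| (\mathcal{K} z)_j \| \le o(1) \| z_j \| + c \max_{i \ne j} \| z_i \|.
$$
It follows that $\| \mathcal{K} \| \le c$, $\| \mathcal{K}^2 \| \to 0$ and
$\mathcal{K} \mathbf{e}_j \to 0$. So, for large $|\zeta|$, the operator $I - \mathcal{K}$ has a
uniformly bounded inverse, and
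$$
  z = \mathbf{e}_j + (I - \mathcal{K})^{-1} \mathcal{K} \mathbf{e}_j = \mathbf{e}_j + o(1).
$$
The columns $D V_\zeta z E_j$, $j = \overline{1,n}$, form a matrix $Y$ satisfying \eqref{asymptY}.
It is fundamental because $V(0)$ is invertible.
\end{proof}

\end{document}
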